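\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Flexible complete bipartite frameworks]
{A short proof of the classification of flexible complete bipartite frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar linkage with graph $K_{m,n}$, $m,n\ge3$, and with distinct joints is flexible exactly when it is one of the two mechanisms of Dixon. The earlier proofs of this fact use computer elimination or the algebraic geometry of the configuration curve. We give a short proof which can be checked by hand. It rests on one quadratic identity and on the linear independence of square roots over the field of rational functions. The same argument gives the classification in the hyperbolic plane and on the sphere, including the third spherical mechanism.
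\end{abstract}

\maketitle

\section{Introduction. Main results}\label{s.intro}

We give an elementary proof of the theorem of Kovalev and Orevkov \cite{KO} which lists the flexible complete bipartite frameworks in the Euclidean plane (Theorem~\ref{tE}). In \S\ref{s.non} the same method gives their theorems for the hyperbolic plane and the sphere (Theorems~\ref{tH} and~\ref{tS}). The statements are known, and our contribution is the proof.

An \emph{$(m,n)$-framework} is a tuple $\bp=(p_0,\dots,p_{m-1};\,q_0,\dots,q_{n-1})$ of points of the plane, called \emph{joints}. The $p_i$ form one \emph{part} and the $q_j$ form the other. The segments $p_iq_j$ are the \emph{rods}, and a segment between two joints of the same part is a \emph{diagonal}. The framework is \emph{non-overlapping} if no two joints coincide. A \emph{flex} of $\bp$ is a non-constant continuous path of frameworks which starts at $\bp$, preserves the length of every rod, and keeps both ends of some rod in place. A framework which has a flex is \emph{flexible}.

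\begin{theorem}\label{tE}
For $m,n\ge3$, a non-overlapping $(m,n)$-framework is flexible if and only if it satisfies one of the following conditions.
\begin{enumerate}
\item[(D1)] Each part lies on a line, and the two lines are orthogonal.
\item[(D2)] In some Cartesian coordinates, each part consists of vertices of a rectangle symmetric in both axes. (In particular, $m,n\le4$.)
\end{enumerate}
\end{theorem}

Both mechanisms go back to Dixon \cite{Dix}; see also Bottema \cite{Bot} and Wunderlich \cite{Wun}. Maehara and Tokushige \cite{MT} proved the theorem for $m\ge3$, $n\ge5$. For $m=n=3$, Walter and Husty \cite{WH} found the possible rod lengths by a very large computer elimination. Grasegger, Legersk\'y and Schicho \cite{GLS} treated this case using valuations and an enumeration of edge colourings. The proof in \cite{KO} is the closest to ours. It studies the reducibility and the branching of several complex curves, and it needs machine computations of resultants and, in the non-Euclidean cases, of Gr\"obner bases. None of these tools is used below. The ideas which we borrow are listed in \S\ref{s.scheme}.

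We shall need only the following consequence of flexibility. A \emph{flexing sequence} for $\bp$ is a sequence of non-overlapping frameworks with the same rod lengths as $\bp$, converging to $\bp$, in which the length of each diagonal takes any given value only finitely many times. This property passes to subsequences and to subframeworks.

\begin{lemma}\label{l.seq}
For $m,n\ge2$, every flexible non-overlapping $(m,n)$-framework has a flexing sequence.
\end{lemma}

\begin{proof}
The frameworks visited by a flex form a connected set with more than one element. Hence $\bp$ is a limit of pairwise distinct frameworks from this set, and we may take them non-overlapping. Only two isometries fix both ends of a rod, so each congruence class occurs among them at most twice. Finally, the rod lengths and the length of one diagonal, say $p_ip_k$, allow only finitely many congruence classes of non-overlapping frameworks. Indeed, once $p_i$ and $p_k$ are placed, each $q_j$ has at most two possible positions, and then so does each remaining joint.
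\end{proof}

\begin{proposition}\label{pE}
A non-overlapping $(3,3)$-framework which has a flexing sequence satisfies \textup{(D1)} or \textup{(D2)}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{tE} assuming Proposition~\ref{pE}]
Let $\bp$ be flexible. By Lemma~\ref{l.seq}, each of its $(3,3)$-subframeworks satisfies (D1) or (D2). Both triples of joints are collinear in the first case, and neither is in the second. We can pass from one subframework to any other by replacing one triple at a time, so the case is the same for all of them. If it is (D1), then $\bp$ satisfies (D1). If it is (D2), then each triple is a right triangle and determines the axes, which are the perpendicular bisectors of its legs. So the axes are common to all the subframeworks, and $\bp$ satisfies (D2).

For the converse it is enough to deform $\bp$, with constant rod lengths, through frameworks which are not all congruent; one rod can then be held in place by isometries. In case (D1), let $p_i=(x_i,0)$ and $q_j=(0,y_j)$. At most one joint is at the origin, so we may assume that all $y_j\ne0$. For small $t\ge0$, increase every $x_i^2$ by $t$ and decrease every $y_j^2$ by $t$.

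In case (D2), let the rectangles have vertices $(\pm x,\pm y)$ and $(\pm X,\pm Y)$. The rod lengths depend only on $xX$, $yY$ and $x^2+y^2+X^2+Y^2$. Replace $x,y,X,Y$ by $\lambda x,\mu y,X/\lambda,Y/\mu$. The first two quantities do not change. The gradient of the third at $(\lambda,\mu)=(1,1)$ is $2(x^2-X^2,\,y^2-Y^2)$, which is non-zero because one rectangle cannot carry six joints. So we can move $(\lambda,\mu)$ along a level curve.
\end{proof}

Proposition~\ref{pE} is proved in \S\S\ref{s.scheme}--\ref{s.end}.

\section{Scheme of the proof for $m=n=3$}\label{s.scheme}

Fix a flexing sequence for a non-overlapping $(3,3)$-framework $\bp$. From now on, $p_i$ and $q_j$ denote the joints of a variable term of this sequence. A quantity is \emph{constant} if it is the same for all terms; for example, the rod lengths $r_{ij}=|p_i-q_j|$ are constant. Whenever each term satisfies one of finitely many alternatives, we pass to a subsequence in which the alternative is always the same. By definition, the length of a diagonal takes infinitely many values.

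The case of a collinear part is easy (Lemma~\ref{l.rank}). Otherwise, let $x=|p_0-p_1|^2$ and let $y_j$ be the signed distance from $q_j$ to the line $p_0p_1$. By Heron's formula, each $y_j$ is a square root of a rational function of $x$. The remaining joint $p_2$ imposes a quadratic relation on the $y_j$, which is incompatible with the independence of square roots unless two of the triangles $p_0p_1q_j$ are congruent (Lemma~\ref{l.main}). This gives a symmetry for each side of the triangle $p_0p_1p_2$, and two of these symmetries turn out to be the reflections required in (D2).

Taking a diagonal as the variable and comparing the branch points of the resulting square roots is an idea from Connelly's work on flexible suspensions \cite{Con}. Branch points are also compared in \cite[Lemma~6.4]{KO}. Our Lemma~\ref{l.main} is a variant of the Main Lemma of \cite{KO} with one alternative fewer. Applying it a second time to turn a deltoid into a rhombus, as in Lemma~\ref{l.swap}, follows \cite[Lemma~7.1]{KO}. The reduction to $m=n=3$ also follows \cite{KO}. What shortens the proof is the identity \eqref{e.key}, together with the geometric argument of \S\ref{s.end}.

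\section{Preliminary lemmas}\label{s.prelim}

Expanding the squares gives
\begin{equation}\label{e.dot}
2\langle p_i-p_k,\,q_j-q_l\rangle=r_{il}^2+r_{kj}^2-r_{ij}^2-r_{kl}^2 .
\end{equation}
Thus all these scalar products are constant, and so is the $2\times2$ matrix $G$ with entries
\[
G_{ij}=\langle p_i-p_0,\,q_j-q_0\rangle,\qquad i,j=1,2.
\]
Note that $\det G\ne0$ if and only if neither part is collinear.

\begin{lemma}\label{l.rank}
If $\det G=0$, then $\bp$ satisfies \textup{(D1)}.
\end{lemma}

\begin{proof}
If $G=0$, then every $p_i-p_0$ is orthogonal to every $q_j-q_0$, in $\bp$ as well, and this is (D1). Suppose that $G\ne0$. One of the parts is collinear, say $q_2-q_0=\rho(q_1-q_0)$ with $\rho\ne0,1$. The second column of $G$ is $\rho$ times the first, so $\rho$ is constant. Now Stewart's formula
\[
r_{02}^2=(1-\rho)r_{00}^2+\rho\, r_{01}^2-\rho(1-\rho)|q_0-q_1|^2
\]
shows that the diagonal $q_0q_1$ has constant length, a contradiction.
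\end{proof}

A quadratic form in $y=(y_0,y_1,y_2)$ is \emph{diagonal} if it has no terms $y_jy_k$ with $j\ne k$.

\begin{lemma}\label{l.roots}
Let $H_0,H_1,H_2\in\R[x]$ be pairwise distinct monic quadratic polynomials without multiple roots, and let $g\in\R[x]$ be non-zero. Let $A$ and $B$ be real quadratic forms in $y$. If the system
\[
g(x)\,y_j^2=H_j(x)\quad(j=0,1,2),\qquad A(y)+xB(y)=1
\]
has a solution $y$ for infinitely many $x\in\R$, then $A$ and $B$ are diagonal.
\end{lemma}

\begin{proof}
Let $\eta_j$ be a square root of $H_j/g$ in an algebraic closure of $K=\R(x)$. The product of the values of $A+xB-1$ at the eight points $(\pm\eta_0,\pm\eta_1,\pm\eta_2)$ is a polynomial in $x$ and the $\eta_j^2$. It is therefore a rational function of $x$, and it has infinitely many zeros. So it vanishes, and we may choose the $\eta_j$ so that $A(\eta)+xB(\eta)=1$.

This is a linear relation over $K$ between $1$, $\eta_0\eta_1$, $\eta_0\eta_2$, $\eta_1\eta_2$. For $j\ne k$ the polynomial $H_jH_k$ has a simple root, so it is not a square in $K$. Hence $K(\eta_0\eta_1,\eta_0\eta_2)$ has degree $4$ over $K$, and these four elements form a basis of it. The coefficient of $\eta_j\eta_k$ in the relation is $a+xb$, where $a$ and $b$ are the coefficients of $y_jy_k$ in $A$ and $B$. Thus $a=b=0$.
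\end{proof}

\section{General case: neither part is collinear}\label{s.main}

In this section and the next we assume that $\det G\ne0$.

\begin{lemma}[Main Lemma]\label{l.main}
For any two joints of one part, some two joints of the other part have the same unordered pair of distances to them.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $p_0$ and $p_1$. Put the origin at $p_0$, choose a unit vector $w\perp p_1$, and set $x=|p_1|^2$ and $y_j=\langle w,q_j\rangle$. Heron's formula for the triangle $p_0p_1q_j$ reads
\[
-4x\,y_j^2=H_j(x),\qquad H_j(x)=\bigl(x-(r_{0j}+r_{1j})^2\bigr)\bigl(x-(r_{0j}-r_{1j})^2\bigr).
\]
The two roots of $H_j$ are distinct, and they determine the pair $\{r_{0j},r_{1j}\}$. Suppose that the lemma fails. Then $H_0,H_1,H_2$ are pairwise distinct.

Write $w=\alpha p_1+\beta p_2$ and set $\gamma=\alpha|p_1|^2+\beta|p_2|^2$. Since $\beta p_2=w-\alpha p_1$, we have $\beta^2|p_2|^2=1+\alpha^2x$. Therefore
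\begin{equation}\label{e.key}
\beta\gamma-x\,\alpha(\alpha+\beta)=1 .
\end{equation}
Taking the scalar products of $w$ with $q_j-q_0$ and with $2q_0$, we get
\begin{align*}
y_j-y_0&=\alpha G_{1j}+\beta G_{2j}\qquad(j=1,2),\\
2y_0&=\gamma+\alpha(r_{00}^2-r_{10}^2)+\beta(r_{00}^2-r_{20}^2).
\end{align*}
Hence $\alpha,\beta,\gamma$ are linear forms in $y$ \emph{with constant coefficients}. Moreover, $\alpha$ and $\beta$ are independent forms in $y_1-y_0$ and $y_2-y_0$.

By Lemma~\ref{l.roots} applied to \eqref{e.key}, the non-zero quadratic form $\alpha(\alpha+\beta)$ is diagonal. But it does not change when the same number is added to all the $y_j$, and the only diagonal form with this property is zero.
\end{proof}

\section{End of the proof of Theorem~\ref{tE}}\label{s.end}

\begin{lemma}\label{l.swap}
For each side of the triangle $p_0p_1p_2$, two of the $q_j$ are exchanged either by the reflection in the perpendicular bisector of this side or by the half-turn about its midpoint.
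\end{lemma}

\begin{proof}
Consider the side $p_0p_1$. By Lemma~\ref{l.main} we may number the $q_j$ so that $\{r_{00},r_{10}\}=\{r_{01},r_{11}\}$. We claim that
\begin{equation}\label{e.par}
r_{00}=r_{11},\qquad r_{10}=r_{01}.
\end{equation}
The other possibility is $r_{00}=r_{01}$, $r_{10}=r_{11}$. In that case $r_{20}\ne r_{21}$, since otherwise all the $p_i$ would lie on the perpendicular bisector of $q_0q_1$. Apply Lemma~\ref{l.main} to $q_0$ and $q_1$. The two joints it provides can only be $p_0$ and $p_1$. So all four lengths are equal, and \eqref{e.par} holds in this case too.

By \eqref{e.par}, the reflection in the perpendicular bisector of $p_0p_1$ takes $q_0$ to a point with the same distances to $p_0$ and $p_1$ as $q_1$. This point is $q_1$ or the mirror image of $q_1$ in the line $p_0p_1$. In the latter case the half-turn takes $q_0$ to $q_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pE}]
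By Lemma~\ref{l.rank} we may assume that $\det G\ne0$. Suppose that Lemma~\ref{l.swap} gives half-turns for two sides, say $p_0p_1$ and $p_0p_2$. Any two pairs of the $q_j$ have a joint in common, so
\[
p_0+p_1=q_j+q_k,\qquad p_0+p_2=q_j+q_l
\]
for some $j,k,l$. Then $|p_1-p_2|^2=\langle p_1-p_2,\,q_k-q_l\rangle$ is constant by \eqref{e.dot}, a contradiction.

So we get reflections $\sigma_1,\sigma_2$ for two sides, say $p_0p_1$ and $p_0p_2$. These sides are not parallel, hence $\sigma_1$ and $\sigma_2$ exchange different pairs of the $q_j$. After renumbering,
\begin{equation}\label{e.refl}
p_i=\sigma_i(p_0),\qquad q_i=\sigma_i(q_0),\qquad i=1,2.
\end{equation}
Put the origin at the intersection of the two mirrors, and let $e_1,e_2$ be their unit normals, with $\langle e_1,e_2\rangle\ge0$. Set $a_i=\langle p_0,e_i\rangle$ and $b_i=\langle q_0,e_i\rangle$. Then $p_0-p_i=2a_ie_i$ and $q_0-q_i=2b_ie_i$. So the $a_i$ and $b_i$ are non-zero, and
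\[
G_{ij}=4a_ib_j\langle e_i,e_j\rangle .
\]
In particular, $\langle e_1,e_2\rangle^2=G_{12}G_{21}/(G_{11}G_{22})$ is constant.

Suppose that this constant is not zero. Then all four products $a_ib_j$ are constant. Moving each term by an isometry, we make $e_1$ and $e_2$ constant. Then $p_0=su$ and $q_0=v/s$, where $s$ is a number and $u,v$ are constant non-zero vectors. The equation $|su-v/s|^2=r_{00}^2$ has at most four solutions $s$. So $|p_0-p_1|=2|a_1|$ takes only finitely many values, a contradiction.

Thus the mirrors are orthogonal. They are the perpendicular bisectors of $p_0p_1$ and $p_0p_2$, so their orthogonality and the relations \eqref{e.refl} persist in the limit $\bp$. This is (D2). Proposition~\ref{pE} and Theorem~\ref{tE} are proved.
\end{proof}

\section{Flexibility of hyperbolic and spherical frameworks}\label{s.non}

We treat the two geometries together. Equip $\R^3$ with the scalar product
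\[
\langle v,v'\rangle=v_0v_0'+\eps(v_1v_1'+v_2v_2'),\qquad \eps=\pm1 .
\]
For $\eps=1$, the surface $\langle v,v\rangle=1$ is the sphere $S^2$. For $\eps=-1$, its sheet $v_0>0$ is the hyperbolic plane $H^2$. The scalar product of two points is the cosine, respectively the hyperbolic cosine, of their distance. Lines are the sections by planes through the origin.

Frameworks and flexes are defined as before. \emph{Non-overlapping} now means that no two joints are proportional vectors; on the sphere this is called $\mathbb P^2$-non-overlapping in \cite{KO}. The scalar product of two different joints is then never $\pm1$. Put $u_{ij}=\langle p_i,q_j\rangle$ and $U=(u_{ij})$. Condition (D1) keeps its wording, and we need two more conditions.
\begin{enumerate}
\item[(D2$'$)] In some orthonormal coordinates in $\R^3$, any two joints of the same part differ only in the signs of their coordinates.
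\item[(CDA)] $m=n=3$ and, for some numbering within the parts,
\[
u_{01}=u_{02}=u_{10}=u_{20}=0,\qquad u_{11}=u_{21}=u_{22}=-u_{12}.
\]
\end{enumerate}
In $H^2$, condition (D2$'$) says that each part consists of vertices of a quadrilateral $(x_0,\pm x_1,\pm x_2)$, symmetric in the orthogonal lines $v_1=0$ and $v_2=0$. On $S^2$ it says the same after some joints are replaced by their antipodes, which is condition (PD2) of \cite{KO}. Condition (CDA) is symmetric in the two parts, and it cannot hold in $H^2$.

\begin{theorem}\label{tH}
For $m,n\ge3$, a non-overlapping $(m,n)$-framework in $H^2$ is flexible if and only if it satisfies \textup{(D1)} or \textup{(D2$'$)}.
\end{theorem}

\begin{theorem}\label{tS}
For $m,n\ge3$, a non-overlapping $(m,n)$-framework on $S^2$ is flexible if and only if it satisfies \textup{(D1)}, \textup{(D2$'$)} or \textup{(CDA)}.
\end{theorem}

Both theorems are from \cite{KO}. The case $m=n=3$ of Theorem~\ref{tS}, and with it the ``constant diagonal angle'' motion (CDA), is due to Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS}. See \cite{Naw} for a recent application to flexible surfaces.

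Lemma~\ref{l.seq} and its proof hold without change. The main step is again the case $m=n=3$.

\begin{proposition}\label{pN}
A non-overlapping $(3,3)$-framework in $H^2$ or $S^2$ which has a flexing sequence satisfies \textup{(D1)}, \textup{(D2$'$)} or \textup{(CDA)}.
\end{proposition}

\subsection{The three motions. Reduction to $m=n=3$}

\begin{lemma}\label{l.D2}
Let a non-overlapping framework with $m,n\ge3$ satisfy \textup{(D2$'$)}. Then:
\begin{enumerate}
\item[(a)] no coordinate of a joint is zero, and no three joints of a part are collinear;
\item[(b)] no joint is orthogonal to two joints of the other part;
\item[(c)] any three joints of a part determine the coordinate axes.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to sign, the joints of a part are among four vectors $(x_0,\pm x_1,\pm x_2)$. Three of these are pairwise non-proportional, so $x_0x_1x_2\ne0$, and (a) follows. For any two of the four vectors, the sum or the difference spans a coordinate axis. Together with (a), this gives (b).

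The three pairs in a triple $p_0,p_1,p_2$ give three different axes. So two of the axes are spanned by $p_0\pm p_1$ and $p_0\pm p_2$. The sum of any two of the four numbers $\langle p_0\pm p_1,\,p_0\pm p_2\rangle$ has the form $2(1\pm\langle p_i,p_k\rangle)$ with $i\ne k$, and is non-zero. Hence only one choice of signs gives orthogonal vectors, which proves (c).
\end{proof}

Next consider a non-overlapping spherical $(3,3)$-framework with
\begin{equation}\label{e.U}
U=\begin{pmatrix}c&0&0\\0&a&b\\0&a&-b\end{pmatrix},\qquad ab\ne0 .
\end{equation}
Condition (CDA) is the case $b=-a$; here $a\ne0$, because $q_1$ and $q_2$ cannot both be orthogonal to $p_1$ and $p_2$. In suitable coordinates, with $0<s<\pi/2$,
\begin{equation}\label{e.cda}
\begin{gathered}
p_1=(\cos s,\sin s,0),\qquad p_2=(\cos s,-\sin s,0),\qquad
p_0=\pm\frac{q_1\times q_2}{\sqrt{1-y_1^2y_2^2}},\\
q_0=(0,0,1),\qquad q_1=\Bigl(\frac a{\cos s},0,y_1\Bigr),\qquad q_2=\Bigl(0,\frac b{\sin s},y_2\Bigr),
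\end{gathered}
\end{equation}
where $y_1^2=1-a^2/\cos^2s$ and $y_2^2=1-b^2/\sin^2s$. The third coordinate of $q_1\times q_2$ is $ab/(\cos s\sin s)$. Hence $c=\langle p_0,q_0\rangle$ is non-zero, and
\begin{equation}\label{e.c}
1+\frac1{c^2}=\frac{\cos^2s}{a^2}+\frac{\sin^2s}{b^2}.
\end{equation}
In particular $\det U\ne0$, so neither part is collinear.

\begin{proof}[Proof of Theorems~\ref{tH} and~\ref{tS} assuming Proposition~\ref{pN}]
Let $\bp$ be flexible. If no $(3,3)$-subframework satisfies (CDA), we argue as in \S\ref{s.intro}, using Lemma~\ref{l.D2}(a) and (c). Otherwise, let $(p_0,p_1,p_2;q_0,q_1,q_2)$ satisfy (CDA). We show that there are no other joints (cf.\ \cite[Lemma~9.2]{KO}). Suppose there is one, say $q_3$, and consider $(p_0,p_1,p_2;q_1,q_2,q_3)$. It does not satisfy (D1), since the $p_i$ are not collinear. It does not satisfy (D2$'$), since $p_0\perp q_1,q_2$. So it satisfies (CDA), and each of $p_1,p_2$ is orthogonal to one of $q_1,q_2,q_3$. As $a\ne0$, both are orthogonal to $q_3$. Then $q_3=\pm q_0$, a contradiction.

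It remains to construct the motions. In case (D1), choose coordinates with $p_i=(x_i,x_i',0)$ and $q_j=(z_j,0,z_j')$, so that $u_{ij}=x_iz_j$. At most one joint is $\pm(1,0,0)$, so we may assume that all $z_j'\ne0$. For small $t\ge0$, multiply the $x_i$ and divide the $z_j$ by $1-\eps t$, and adjust the $x_i'$ and $z_j'$ so that the joints stay on the surface. This changes the distance from some joint to the intersection of the two lines.

In case (D2$'$), multiply the $l$-th coordinate of every $p_i$ by $\lambda_l$ and divide that of every $q_j$ by $\lambda_l$, for $l=0,1,2$. This preserves $U$. The joints stay on the surface if $(\lambda_0,\lambda_1,\lambda_2)$ satisfies two equations. Their gradients at $(1,1,1)$ are $2(x_0^2,\eps x_1^2,\eps x_2^2)$ and $-2(z_0^2,\eps z_1^2,\eps z_2^2)$, where $x=p_0$ and $z=q_0$. If these were proportional, we would have $x_l^2=z_l^2$ for all $l$, and six joints would span at most four directions. So the solutions form a curve through $(1,1,1)$. The diagonals change along it, because for each $l$ one of the products $\langle p_i,p_k\rangle$ has the form $\pm1\pm2\lambda_l^2x_l^2$.

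In case (CDA), vary $s$ in \eqref{e.cda}. By \eqref{e.c}, $c$ does not change. The numbers $y_1,y_2$ are real as long as $a^2\le\cos^2s\le1-a^2$. This interval has positive length, since $c^2<1$ and \eqref{e.c} give $a^2<1/2$.
\end{proof}

\subsection{Non-Euclidean version of \S\S\ref{s.prelim}--\ref{s.main}}

Fix a flexing sequence for a non-overlapping $(3,3)$-framework $\bp$, and adopt the conventions of \S\ref{s.scheme}. The matrix $U$ is constant. It is invertible if and only if neither part is collinear.

\begin{lemma}[cf.\ Lemma~\ref{l.rank}]\label{l.rankN}
If $\det U=0$, then $\bp$ satisfies \textup{(D1)}.
\end{lemma}

\begin{proof}
Each part of $\bp$ spans at least a plane. If $\operatorname{rank}U\le1$, then both spans are planes, and one of them contains a non-zero vector orthogonal to the other. This is (D1).

Suppose that $\operatorname{rank}U=2$. One part is collinear, say $q_2=\alpha q_0+\beta q_1$ with $\alpha\beta\ne0$. The vector $(\alpha,\beta,-1)$ spans the kernel of $U$, so it is constant. Since $1=\alpha^2+\beta^2+2\alpha\beta\langle q_0,q_1\rangle$, the diagonal $q_0q_1$ has constant length, a contradiction.
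\end{proof}

From now on we assume that $\det U\ne0$ and that $\bp$ does not satisfy (CDA).

\begin{lemma}[cf.\ Lemma~\ref{l.main}]\label{l.mainN}
For any two joints of one part, some two joints of the other part have, up to a common sign, the same unordered pair of scalar products with them.
\end{lemma}

\begin{proof}
Consider $p_1$ and $p_2$. Choose $w\perp p_1,p_2$ with $\langle w,w\rangle=\eps$, and set $x=\langle p_1,p_2\rangle$ and $y_j=\langle w,q_j\rangle$. Expressing $\langle q_j,q_j\rangle=1$ in the basis $p_1,p_2,w$, we obtain
\begin{equation}\label{e.heron}
\eps(x^2-1)\,y_j^2=H_j(x),\qquad H_j(x)=(x-u_{1j}u_{2j})^2-(1-u_{1j}^2)(1-u_{2j}^2).
\end{equation}
The roots of $H_j$ are distinct. Its coefficients determine $(u_{1j}\pm u_{2j})^2$, and hence the pair $\{u_{1j},u_{2j}\}$ up to a common sign. Suppose that the lemma fails. Then $H_0,H_1,H_2$ are pairwise distinct.

Write $w=\alpha_0p_0+\alpha_1p_1+\alpha_2p_2$. Then $y_j=\sum_i\alpha_iu_{ij}$, so the $\alpha_i$ are independent linear forms in $y$ with constant coefficients. The scalar square of $\alpha_0p_0=w-\alpha_1p_1-\alpha_2p_2$ gives the analogue of \eqref{e.key}:
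\[
\alpha_0^2-\alpha_1^2-\alpha_2^2-2x\,\alpha_1\alpha_2=\eps .
\]
By Lemma~\ref{l.roots}, the forms $\alpha_0^2-\alpha_1^2-\alpha_2^2$ and $\alpha_1\alpha_2$ are diagonal.

The second form has rank $2$, so it involves only two variables, say $y_1$ and $y_2$, and the same holds for its factors. Then $\alpha_0$ involves $y_0$. Since the first form has no terms $y_0y_1$ or $y_0y_2$, it follows that $\alpha_0$ is a multiple of $y_0$. Now both squares $(\alpha_1\pm\alpha_2)^2$ are diagonal, so each of $\alpha_1\pm\alpha_2$ involves only one variable. After exchanging $q_1$ and $q_2$ if necessary,
\[
y_0=c\,\alpha_0,\qquad y_1=a(\alpha_1+\alpha_2),\qquad y_2=b(\alpha_1-\alpha_2),\qquad abc\ne0 .
\]
Thus $U$ has the form \eqref{e.U}. This is impossible in $H^2$, where $u_{ij}>1$. On $S^2$, the equation \eqref{e.c} holds for infinitely many values of $x=\cos2s$, whence $b=\pm a$. Exchanging $p_1$ and $p_2$ if necessary, we get (CDA), contrary to our assumption.
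\end{proof}

\subsection{End of the proof of Theorems~\ref{tH} and~\ref{tS}}

The remaining arguments are linear algebra in $\R^3$, and their conclusions do not depend on the signs of the vectors $p_i,q_j$. So we may replace any of these vectors by its negative, in the hyperbolic case too.

\begin{lemma}[cf.\ Lemma~\ref{l.swap}]\label{l.swapN}
For any $i\ne k$ there are $j\ne l$ such that one of the vectors $p_i\pm p_k$ is proportional to one of the vectors $q_j\pm q_l$.
\end{lemma}

\begin{proof}
Let $\{i,k\}=\{0,1\}$. By Lemma~\ref{l.mainN}, after renumbering the $q_j$ and possibly negating $q_1$, we have $\{u_{00},u_{10}\}=\{u_{01},u_{11}\}$. If $u_{00}=u_{01}$ and $u_{10}=u_{11}$, then $u_{20}\ne u_{21}$ because $\det U\ne0$. Lemma~\ref{l.mainN} applied to $q_0,q_1$ then gives $u_{00}=\pm u_{10}$. So in every case, negating $q_1$ again if needed, we may assume that $u_{00}=u_{11}$ and $u_{10}=u_{01}$. It follows that
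\[
q_0+q_1\perp p_0-p_1,\qquad q_0-q_1\perp p_0+p_1 .
\]
Let $w\ne0$ be orthogonal to $p_0$ and $p_1$. The formula \eqref{e.heron}, written for this pair, gives $\langle w,q_0\rangle=\pm\langle w,q_1\rangle$. Hence one of $q_0\pm q_1$ is orthogonal to two vectors of the orthogonal basis $p_0+p_1$, $p_0-p_1$, $w$, and is therefore proportional to one of $p_0\pm p_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pN}]
By Lemma~\ref{l.rankN} we may keep our assumptions on $U$, and we have to prove (D2$'$). Lemma~\ref{l.swapN} gives three vectors $v_1,v_2,v_3$ of the form $p_i\pm p_k$, one for each side of the triangle $p_0p_1p_2$. It also gives vectors $v_i'=\kappa_iv_i$ of the form $q_j\pm q_l$, where the indices and signs are the same for all terms. The products $\langle v_i,v_j'\rangle=\kappa_j\langle v_i,v_j\rangle$ are constant, since they are sums of entries of $U$ with signs.

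We claim that the $v_i$ are pairwise orthogonal. Suppose not. After renumbering and changing signs, we may assume that $v_1=p_0-p_1$, $v_2=p_0-p_2$ and $s=\langle v_1,v_2\rangle\ne0$. The ratios
\[
\frac{\langle v_1,v_1\rangle}{s}=\frac{\langle v_1,v_1'\rangle}{\langle v_2,v_1'\rangle},\qquad
\frac{\langle v_2,v_2\rangle}{s}=\frac{\langle v_2,v_2'\rangle}{\langle v_1,v_2'\rangle}
\]
are constant. Taking the scalar squares of $v_1$, $v_2$ and $v_2-v_1=p_1-p_2$, we find that
\[
\langle p_i,p_k\rangle=1-s\lambda_{ik}\qquad(i\ne k)
\]
with non-zero constants $\lambda_{ik}$. The Gram determinant of the four vectors $p_0,p_1,p_2,q_0\in\R^3$ vanishes. As a polynomial in $s$, it has constant coefficients and leading term $-2\lambda_{01}\lambda_{02}\lambda_{12}\,s^3$. So $s$, and with it the length of $p_0p_1$, takes at most three values. This contradiction proves the claim.

The orthogonality of the $v_i$ and their proportionality to the $v_i'$ persist in the limit $\bp$, which we consider from now on. The scalar square of $p_i\pm p_k$ is non-zero, and the reflection in the plane orthogonal to this vector takes $p_i$ to $\mp p_k$. The same holds for $q_j\pm q_l$. Choose orthonormal coordinates with axes along $v_1,v_2,v_3$. Each of the three reflections changes the sign of one coordinate, so the $p_i$ differ only in the signs of their coordinates. The vectors $v_1',v_2',v_3'$ are linearly independent, so they involve at least two different pairs of the $q_j$. Hence the $q_j$ also differ only in the signs of their coordinates. This is (D2$'$). Proposition~\ref{pN} and Theorems~\ref{tH} and~\ref{tS} are proved.
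\end{proof}

\end{document}
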